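\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{Zeros of one-forms and rational homology of fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hao and Schreieder proved that the rational cohomology of the finite \'etale covers of a smooth projective threefold detects whether it has a holomorphic one-form without zeros, and whether it fibres over the circle. We show that their theorem holds in dimension $n$ exactly when $n\leq 3$. Counterexamples were known from dimension five on. Our main example is a smooth minimal fourfold of Kodaira dimension two, and no birational model of it has a holomorphic one-form without zeros. For smooth minimal fourfolds of smaller Kodaira dimension, we prove that the theorem remains true.
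\end{abstract}

\maketitle

\section{Introduction}

\subsection{One-forms without zeros and cup products}
Let $X$ be a smooth complex projective variety. This paper compares four properties that $X$ may have.
\begin{enumerate}
\item[(A)] Some holomorphic one-form on $X$ vanishes nowhere.
\item[(B)] Some closed real one-form on $X$ vanishes nowhere. By \cite{Tis}, this means that $X$ fibres smoothly over the circle.
\item[(B$'$)] There are a CW complex $Y$ of the homotopy type of $X$ and a continuous map $h:Y\to S^1$ such that all $R^ih_\ast\Q$ are local systems of finite rank.
\item[(C)] There is a form $\omega\in H^0(X,\Omega^1_X)$ such that the complex $(H^\ast(X',\C),\wedge\tau^\ast\omega)$ is exact for every finite \'etale cover $\tau:X'\to X$.
\end{enumerate}
In the last case we also say that $\omega$ satisfies (C). In all dimensions,
$$
\text{(A)}\ \Rightarrow\ \text{(B)}\ \Rightarrow\ \text{(B$'$)}\ \Rightarrow\ \text{(C)},
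$$
see \cite{Sch} and \cite[Theorem A.1]{HS}. Kotschick \cite{Kot} asked whether (B) implies (A), and Schreieder \cite{Sch} proposed to answer this by proving that (C) implies (A). He did so for surfaces. The main theorem of Hao and Schreieder \cite{HS} is that the four conditions agree for projective threefolds, and Pietig \cite{Pie} extended it to K\"ahler threefolds.

In dimension five, (B) does not imply (A), and (C) does not imply (B). This is due to Corr\^ea, Koll\'ar, Schreieder and Wang \cite{CKSWa,CKSWb}, see also \cite{CK,SW}. Both of their fivefolds are birational to the product of $\CP^4$ with an elliptic curve. Our first result settles the remaining dimension for the theorem of Hao and Schreieder.

\begin{theorem}\label{thm:range}
For every $n\geq 4$, there is a smooth complex projective $n$-fold which satisfies \emph{(B$'$)} and \emph{(C)}, but neither \emph{(A)} nor \emph{(B)}. Hence the four conditions are equivalent for all smooth projective $n$-folds if and only if $n\leq 3$.
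\end{theorem}

\subsection{Minimal fourfolds}
The proof in \cite{HS} uses the minimal model program. Its central step, \cite[Theorem 4.1]{HS}, says that a smooth minimal threefold with (C) splits off an abelian variety after a finite \'etale cover. Since the fivefold in \cite{CKSWb} is a blow-up of a variety with (A), one might hope that this step survives in higher dimensions, or at least that (C) implies (A) up to birational equivalence and \'etale covers. Both statements fail in dimension four.

\begin{theorem}\label{thm:minimal}
Let $E$ be an elliptic curve. There are a simply connected smooth projective threefold $V$ with trivial canonical bundle, a smooth projective fourfold $X$, and a cyclic triple cover $\psi:X\to V\times E$ with the following properties.
\begin{enumerate}[(1)]
\item $K_X$ is semi-ample and $\kappa(X)=2$.\label{it:K}
\item $\psi$ induces isomorphisms on $\pi_1$ and on $\pi_i\otimes\Z[\frac13]$ for all $i\geq 2$. The Albanese morphism $f:X\to E$ is a $\Z[\frac13]$-homology fibre bundle with simply connected general fibre.\label{it:top}
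\item $X$ satisfies \emph{(B$'$)}, and each nonzero holomorphic one-form on $X$ satisfies \emph{(C)}.\label{it:C}
\item No finite \'etale cover of $X$ satisfies \emph{(B)}.\label{it:B}
\item No smooth projective variety birational to a finite \'etale cover of $X$ satisfies \emph{(A)}.\label{it:A}
\end{enumerate}
\end{theorem}

The Kodaira dimension of this example cannot be lowered. Below it, the theorem of Hao and Schreieder extends to minimal fourfolds, in the refined form of \cite[Theorem 1.4]{HS}.

\begin{theorem}\label{thm:positive}
Let $X$ be a smooth complex projective fourfold with $K_X$ nef and $\kappa(X)\leq 1$. Then a holomorphic one-form on $X$ which satisfies \emph{(C)} has no zeros. In particular, \emph{(A)}, \emph{(B)}, \emph{(B$'$)} and \emph{(C)} are equivalent for $X$.
\end{theorem}

\subsection{Non-minimal fourfolds}
Nefness cannot be dropped from Theorem \ref{thm:positive}. Without it, there are counterexamples in the birational class of every product of a threefold with an elliptic curve, and any prime can play the role of $3$.

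\begin{theorem}\label{thm:blowup}
Let $W$ be a smooth projective threefold, $E$ an elliptic curve and $p$ a prime. There is a composition $X\to W\times E$ of blow-ups along smooth centres such that $X'\to E$ is a $\Z[\frac1p]$-homology fibre bundle for every finite \'etale cover $X'$ of $X$, while $X$ does not satisfy \emph{(B)}. The fourfold $X$ satisfies \emph{(B$'$)} and \emph{(C)}.
\end{theorem}

So (C) $\Rightarrow$ (B) fails for fourfolds of each Kodaira dimension $\kappa\leq 3$, and for fourfolds birational to an abelian variety.

\subsection{The constructions and earlier work}
A translation of an abelian variety acts trivially on cohomology. Debarre, Jiang and Lahoz \cite{DJL} used this to construct ramified covers of abelian varieties which are rational cohomology isomorphisms, and twisting by a translation is also the source of the singularities in \cite{CK,CKSWa}. In these constructions one divides a product by a free action, so the effect disappears on an \'etale cover. In \cite{SW,CKSWa,CKSWb} that cover is removed by embedding the variety in a larger one and blowing it up. Theorem \ref{thm:blowup} follows this method, with the same kind of elliptic surface as in \cite{CKSWb}. What we add there is an embedding of the surface in a fourfold.

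For Theorem \ref{thm:minimal} no such blow-up is available. We use instead a fibration $V\to\CP^1$ in abelian surfaces whose fibre class is divisible by three. This allows a triple cover of $V$ branched along a \emph{single} fibre, and that cover is still simply connected. The fourfold $X$ arises by letting the fibre move. Smith theory then shows that $X$ does not fibre over the circle.

\subsection{A remark on Kotschick's question}
We do not decide whether (B) implies (A) for all fourfolds: our examples satisfy neither condition. They do show that this implication cannot be proved by way of (C), even for minimal fourfolds.

\subsection*{Conventions and notation}
Varieties are defined over $\C$ and are irreducible; in particular, finite \'etale covers are connected unless stated otherwise. Cohomology and homotopy groups refer to the analytic topology. For a commutative ring $\Lambda$, a proper morphism $f$ is a \emph{$\Lambda$-homology fibre bundle} if all $R^if_\ast\Lambda$ are local systems. For a primitive class $u\in H^1(X,\Z)$, we write $X_u\to X$ for the associated infinite cyclic cover.

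\section{Preliminaries}

\subsection{Morphisms to elliptic curves}
The following is a standard consequence of the decomposition theorem.

\begin{lemma}\label{lem:exact}
Let $f:X\to E$ be a morphism from a smooth projective variety to an elliptic curve, and let $0\neq\alpha\in H^0(E,\Omega_E^1)$. The complex $(H^\ast(X,\C),\wedge f^\ast\alpha)$ is exact if and only if $f$ is a $\Q$-homology fibre bundle. In that case $X$ satisfies \emph{(B$'$)}.
\end{lemma}

\begin{proof}
By \cite{BBD}, $Rf_\ast\C$ is a direct sum of shifts of simple perverse sheaves $P$. Our complex is the corresponding sum of shifts of the complexes $(H^\ast(E,P),\wedge\alpha)$. If $P$ is a shifted local system, it has rank one because $\pi_1(E)$ is abelian. It is then either constant or without cohomology, and in both cases its complex is exact. Otherwise $P$ is a skyscraper sheaf or the intermediate extension of a local system with some nontrivial local monodromy. Then $\chi(E,P)>0$, so its complex is not exact. This proves the equivalence. For (B$'$), compose $f$ with a projection $E\simeq S^1\times S^1\to S^1$ and apply the Leray spectral sequence.
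\end{proof}

\subsection{Infinite cyclic covers}
We recall Tischler's argument \cite{Tis} in the form that we need.

\begin{lemma}\label{lem:tischler}
Suppose that $X$ satisfies \emph{(B)}, and let $H\subsetneq H^1(X,\R)$ be a linear subspace. There is a primitive integral class $u\notin H$ such that $X_u$ is homotopy equivalent to a compact manifold.
\end{lemma}

\begin{proof}
The classes of closed one-forms without zeros form a non-empty open cone in $H^1(X,\R)$, so one of them is a primitive integral class $u\notin H$. Integrating the form gives a submersion $X\to S^1$. If $M$ is a fibre, then $X_u\simeq M\times\R$.
\end{proof}

We will combine this with Smith's inequality, see \cite[Chapter III]{Bre}.

\begin{theorem}[Smith]\label{thm:smith}
Let a group of prime order $p$ act smoothly on a manifold $M$, not necessarily compact, with fixed locus $M_0$. If $H_\ast(M,\F_p)$ is finite-dimensional, then so is $H_\ast(M_0,\F_p)$.
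\end{theorem}

\subsection{Fundamental groups}

\begin{lemma}[{\cite[Lemma 1.5]{Nor}}]\label{lem:nori}
Let $f:X\to C$ be a proper surjective morphism from a smooth variety to a smooth curve, with connected general fibre $F$. If each fibre has a component of multiplicity one, then $\pi_1(F)\to\pi_1(X)\to\pi_1(C)\to 1$ is exact.
\end{lemma}

\section{A threefold whose fibre class is divisible by three}\label{sec:V}

Let $\pi:V\to\CP^1$ be a morphism and let $L$ be a line bundle on $V$ with an isomorphism $L^{3}\simeq\pi^\ast\OO(1)$. For $s\in\CP^1$, a nonzero vector in the fibre of $\OO(1)$ at $s$ trivializes $L^3$ on $V_s:=\pi^{-1}(s)$. This defines an \'etale $\mu_3$-cover
$$
V'_s\longrightarrow V_s ,
$$
a priori not connected. Up to isomorphism it does not depend on the vector.

\begin{proposition}\label{prop:V}
Let $s_0,\dots,s_4\in\CP^1$ be distinct points. There are a simply connected smooth projective threefold $V$ with $\omega_V\simeq\OO_V$, a morphism $\pi:V\to\CP^1$, and a line bundle $L$ with $L^3\simeq\pi^\ast\OO(1)$, such that:
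\begin{enumerate}[(1)]
\item $\pi$ is smooth over $\CP^1\setminus\{s_1,\dots,s_4\}$, with abelian surfaces as fibres;\label{V:smooth}
\item $V_{s_1}$ contains a prime divisor $\Theta$ of $V$ and a curve $\ell$ with $\Theta\cdot\ell=-2$;\label{V:curve}
\item for every $s\in\CP^1$, the deck transformations of $V'_s\to V_s$ are homotopic to the identity;\label{V:deck}
\item the triple cover $Y\to V$ defined by $L$ and branched along $V_{s_0}$ is simply connected.\label{V:Y}
\end{enumerate}
\end{proposition}

We first construct $Y$, and then obtain $V$ as a quotient.

\subsection{Four involutions of an abelian surface}
Fix an elliptic curve $J$ and a point $\varepsilon\in J$ of order three. Let
$$
A:=\{(a,b,c)\in J^3\mid a+b+c=0\},
$$
and let $t:A\to A$ be the translation by $(\varepsilon,\varepsilon,\varepsilon)$. Consider the involutions
\begin{align*}
r_1(a,b,c)&=(b+\varepsilon,\,a-\varepsilon,\,c), & r_2(a,b,c)&=(b,a,c),\\
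r_3(a,b,c)&=(a,\,c-\varepsilon,\,b+\varepsilon), & r_4(a,b,c)&=(a,c,b)
\end{align*}
of $A$. Each of them has a fixed point, and its linear part has eigenvalues $1$ and $-1$. They generate a finite group $G$, because they are composed of permutations of the coordinates and translations by $3$-torsion points.

\begin{lemma}\label{lem:group}
\begin{enumerate}[(1)]
\item We have $r_1r_2r_3r_4=t$.\label{G:product}
\item For each $i$, the point $(\varepsilon,\varepsilon,\varepsilon)$ lies in an elliptic curve $J_i\subset A$ whose translations commute with $r_i$. In particular, $t$ is central in $G$.\label{G:curve}
\item If $r\in G$ satisfies $r^2=\id$, then $r(x)\neq t(x)$ for all $x\in A$.\label{G:free}
\end{enumerate}
\end{lemma}

\begin{proof}
The products $r_1r_2$ and $r_3r_4$ are the translations by $(\varepsilon,-\varepsilon,0)$ and $(0,-\varepsilon,\varepsilon)$. Since $-2\varepsilon=\varepsilon$, this gives (\ref{G:product}). For (\ref{G:curve}), take
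$$
J_1=J_2=\{(a,a,-2a)\mid a\in J\},\qquad J_3=J_4=\{(-2a,a,a)\mid a\in J\}.
$$
Finally, $r(x)=t(x)$ would imply $x=r^2(x)=t^2(x)$, which is impossible.
\end{proof}

\subsection{Proof of Proposition \ref{prop:V}}
By Lemma \ref{lem:group}(\ref{G:product}) and Riemann's existence theorem, there is a connected Galois cover $\Gamma\to\CP^1$ with group $G$, branched over $s_0,s_1,\dots,s_4$ with local monodromies $t^{-1},r_1,\dots,r_4$. Let $G$ act diagonally on $A\times\Gamma$ and put
$$
\overline Y:=(A\times\Gamma)/G .
$$
Since $t$ acts freely on $A$, every nontrivial stabilizer is generated by a conjugate of some $r_i$. Such an element acts on the tangent space with eigenvalues $1,-1,-1$. Hence the singularities of $\overline Y$ lie over $s_1,\dots,s_4$ and are locally isomorphic to $\C\times(\C^2/\pm1)$. Blowing up the reduced singular locus gives a projective crepant resolution $Y\to\overline Y$. It comes with a morphism $Y\to\Gamma/G=\CP^1$ with general fibre $A$.

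\medskip
\textbf{Step 1.} \emph{Construction of $V$ and $L$, and items \emph{(\ref{V:smooth})} and \emph{(\ref{V:curve})}.}

The automorphism $t\times\id$ of $A\times\Gamma$ commutes with $G$. It induces automorphisms $\theta$ of order three of $\overline Y$ and of $Y$. The class of $(x,\gamma)$ is fixed by $\theta$ if and only if $g(x)=t(x)$ for some $g$ in the stabilizer of $\gamma$. By Lemma \ref{lem:group}(\ref{G:free}), this happens exactly when $\gamma$ lies over $s_0$. So the fixed locus of $\theta$ on $Y$ is the reduced fibre over $s_0$, which is a smooth prime divisor. Therefore
$$
V:=Y/\langle\theta\rangle
$$
is a smooth projective threefold. Let $\pi:V\to\CP^1$ be the induced morphism.

Write $A_0=A/\langle t\rangle$, $\Gamma_0=\Gamma/\langle t\rangle$ and $G_0=G/\langle t\rangle$. Then $V$ is the blow-up of
$$
\overline Y/\langle\theta\rangle=(A_0\times\Gamma_0)/G_0
$$
along its singular locus. The $G_0$-cover $\Gamma_0\to\CP^1$ is branched only over $s_1,\dots,s_4$, with ramification index two. This proves (\ref{V:smooth}), and by the Hurwitz formula $\Gamma_0$ has genus one. Each $r_i$ acts by $-1$ on $H^0(A_0,\Omega_{A_0}^2)$. It also acts by $-1$ on $H^0(\Gamma_0,\Omega_{\Gamma_0}^1)$, being a nontrivial involution of $\Gamma_0$ with a fixed point. So $G_0$ preserves the volume form of $A_0\times\Gamma_0$. The action is free in codimension one and the resolution is crepant, hence $\omega_V\simeq\OO_V$.

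Since $r_1$ has a fixed point on $A$, there is an exceptional divisor $\Theta\subset V$ over $s_1$. A fibre $\ell$ of its ruling is the exceptional curve of a transversal $A_1$-singularity, so $\Theta\cdot\ell=-2$. This is (\ref{V:curve}).

The quotient map $Y\to V$ is a cyclic triple cover whose branch locus is the smooth prime divisor $V_{s_0}$. Let $L^{-1}$ be the eigensheaf of the direct image of $\OO_Y$ for the character by which $\theta$ acts on the conormal bundle of the fixed divisor. It generates this algebra. Thus $L^3\simeq\OO_V(V_{s_0})\simeq\pi^\ast\OO(1)$, and $Y\to V$ is the cover defined by $L$ and $V_{s_0}$.

\medskip
\textbf{Step 2.} \emph{Item \emph{(\ref{V:deck})}.}

For $s\neq s_0$, the cover $V'_s\to V_s$ is $Y_s\to V_s$, and its deck group is generated by $\theta$. If $s\notin\{s_0,\dots,s_4\}$, then $\theta$ is a translation of $Y_s\simeq A$ and hence homotopic to the identity.

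Let $s=s_i$ with $i\geq1$. Over a small disc around $s_i$, the space $\overline Y$ is $(A\times\Delta)/\langle r_i\rangle$, where $\Delta\subset\Gamma$ is a disc around a point with stabilizer $\langle r_i\rangle$. By Lemma \ref{lem:group}(\ref{G:curve}), the connected group $J_i$ acts on this space by translation on the first factor, and $\theta$ is the action of one of its elements. The action preserves the map to $\CP^1$ and lifts to the blow-up of the singular locus. So $\theta$ is homotopic to the identity on $Y_{s_i}$.

Finally, trivialize $\OO(1)$ over a small disc $U$ around $s_0$. This defines an \'etale $\mu_3$-cover of $\pi^{-1}(U)$ which restricts to $V'_s\to V_s$ for all $s\in U$. By Ehresmann's theorem, $\pi^{-1}(U)$ is diffeomorphic to $V_{s_0}\times U$ over $U$. So these covers are all topologically equivalent, and the claim for $s_0$ follows from that for nearby points.

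\medskip
\textbf{Step 3.} \emph{Both $Y$ and $V$ are simply connected.}

Near a singular point of $\overline Y$, the map to $\CP^1$ has the form
$$
\C\times(\C^2/\pm1)\longrightarrow\C,\qquad (z,[x,w])\longmapsto w^2 .
$$
One chart of the blow-up has coordinates $z$, $x^2$, $w/x$, and $w^2=x^2\cdot(w/x)^2$. So the exceptional divisors have multiplicity one in their fibres. There is such a divisor over each of $s_1,\dots,s_4$. Apply Lemma \ref{lem:nori} over $\CP^1\setminus\{s_0\}\simeq\C$. Since the fundamental group of a dense Zariski open subset of $Y$ surjects onto $\pi_1(Y)$, the inclusion of a general fibre induces a surjection $\pi_1(A)\to\pi_1(Y)$.

As $\overline Y$ has quotient singularities, $\pi_1(Y)\simeq\pi_1(\overline Y)$ by \cite[Theorem 7.8]{Kol}. The maps $A\times\{\gamma\}\to\overline Y$, for $\gamma\in\Gamma$, are homotopic to each other. Moreover, $A$ is the direct product of the elliptic curves
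$$
R=\{(a,-a,0)\mid a\in J\}\qquad\text{and}\qquad R'=\{(0,a,-a)\mid a\in J\}.
$$
The involution $r_2$ acts on $R$ as $-1$. If $\gamma$ is fixed by $r_2$, then $R\times\{\gamma\}\to\overline Y$ factors through $R/\pm1\simeq\CP^1$. So $\pi_1(R)$ maps trivially to $\pi_1(\overline Y)$. The same argument with $r_4$ applies to $R'$. Hence $\pi_1(Y)=1$, which is (\ref{V:Y}).

The cover $Y\to V$ is totally ramified along $V_{s_0}$, so it does not factor through a nontrivial unramified cover of $V$. It is thus surjective on fundamental groups, and $\pi_1(V)=1$. This completes the proof of Proposition \ref{prop:V}.\qed

\section{Proof of Theorem \ref{thm:minimal}}\label{sec:X}

\subsection{The fourfold}
Let $V$, $\pi$ and $L$ be as in Proposition \ref{prop:V}. Choose a finite morphism $\varphi:E\to\CP^1$ whose degree is divisible by three. After composing it with a general automorphism of $\CP^1$, we may assume that it is \'etale over $s_1,\dots,s_4$. Choose a line bundle $N$ on $E$ with $N^3\simeq\varphi^\ast\OO(1)$. The divisor
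$$
D:=V\times_{\CP^1}E\subset V\times E
$$
is smooth, because $\pi$ and $\varphi$ have no common critical value. It is the pullback of the diagonal of $\CP^1\times\CP^1$, so $\OO(D)\simeq(L\boxtimes N)^3$. Let
$$
\psi:X\longrightarrow V\times E
$$
be the cyclic triple cover defined by $L\boxtimes N$ and branched along $D$. Then $X$ is a smooth projective fourfold. Put
$$
g:=(\pi\times\id)\circ\psi:X\longrightarrow\CP^1\times E,\qquad f:=\pr_E\circ\psi:X\longrightarrow E .
$$
Since $V\times E$ has trivial canonical bundle, $\omega_X\simeq\psi^\ast(L\boxtimes N)^2$. Hence
\begin{equation}\label{eq:K}
\omega_X^{3}\simeq g^\ast\bigl(\OO(2)\boxtimes\varphi^\ast\OO(2)\bigr).
\end{equation}

\begin{lemma}\label{lem:pi1}
The smooth fibres of $f$ are simply connected, and $f_\ast:\pi_1(X)\to\pi_1(E)$ is an isomorphism.
\end{lemma}

\begin{proof}
The fibre over $e\in E$ is the triple cover of $V$ defined by $L$ and branched along $V_{\varphi(e)}$. It is generically reduced. If $\varphi(e)=s_0$, it is the smooth simply connected threefold $Y$, and so all smooth fibres are diffeomorphic to $Y$. Now apply Lemma \ref{lem:nori}.
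\end{proof}

In particular, $f$ is the Albanese morphism, and all covering spaces of $X$ are pulled back from $E$. It follows that \emph{each finite \'etale cover of $X$ is again a fourfold of the above form}: one replaces $\varphi$ by its composition with an isogeny $E'\to E$, and $N$ by its pullback.

\subsection{Cohomology away from the prime three}

\begin{proposition}\label{prop:away}
Let $\Lambda$ be a commutative ring in which $3$ is invertible. Then pullback by $\psi$ is an isomorphism
$$
R(\pr_E)_\ast\Lambda_{V\times E}\stackrel{\sim}{\longrightarrow}Rf_\ast\Lambda_X .
$$
\end{proposition}

\begin{proof}
It is enough to show that $R(\pi\times\id)_\ast\Lambda\to Rg_\ast\Lambda$ is an isomorphism on $\CP^1\times E$. By proper base change, we have to see that for each $(s,e)$ the map
$$
g^{-1}(s,e)\longrightarrow V_s\times\{e\}
$$
induces an isomorphism on cohomology with coefficients in $\Lambda$. If $s=\varphi(e)$, this map is a homeomorphism. Otherwise it is the cover $V'_s\to V_s$. As $3$ is invertible, pullback identifies $H^\ast(V_s,\Lambda)$ with the $\mu_3$-invariants of $H^\ast(V'_s,\Lambda)$. By Proposition \ref{prop:V}(\ref{V:deck}), every class is invariant.
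\end{proof}

\subsection{Homology at the prime three}

\begin{proposition}\label{prop:at}
For each primitive class $u\in H^1(X,\Z)$, the vector space $H_\ast(X_u,\F_3)$ is infinite-dimensional.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:pi1}, $X_u=X\times_EE_u$ for an infinite cyclic cover $E_u\to E$. The deck group $\mu_3$ of $\psi$ acts on $X$ over $E$, and hence on $X_u$. Its fixed locus there is isomorphic to
$$
D_u:=V\times_{\CP^1}E_u .
$$
Let $I\subset E_u$ be the infinite set of points above $s_1$. For $e\in I$, the projection $D_u\to V$ maps a neighbourhood of $V_{s_1}\times\{e\}$ isomorphically onto a neighbourhood of $V_{s_1}$, because $\varphi$ is \'etale over $s_1$. By Proposition \ref{prop:V}(\ref{V:curve}), the compact divisors $\Theta_e=\Theta\times\{e\}$ and curves $\ell_e=\ell\times\{e\}$ in $D_u$ satisfy
$$
\Theta_e\cdot\ell_e=-2,\qquad \Theta_e\cdot\ell_{e'}=0\quad\text{for }e\neq e' .
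$$
So the classes $[\ell_e]\in H_2(D_u,\F_3)$, $e\in I$, are linearly independent. The proposition now follows from Theorem \ref{thm:smith}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:minimal}]
By (\ref{eq:K}), $\omega_X^3$ is the pullback of an ample line bundle under a surjection onto a surface. This proves (\ref{it:K}).

Since $V$ is simply connected, Lemma \ref{lem:pi1} and Proposition \ref{prop:away} give all of (\ref{it:top}) except for the statement on higher homotopy groups. For that, pull the isomorphism of Proposition \ref{prop:away} back to the universal cover $\C$ of $E$. We find that the map of universal covers $X\times_E\C\to V\times\C$ is an isomorphism on cohomology, and hence on homology, over $\Q$ and over $\F_p$ for all $p\neq3$. It is therefore an isomorphism on homology over $\Z[\frac13]$. By the Whitehead--Serre theorem, it is an isomorphism on $\pi_i\otimes\Z[\frac13]$.

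Every holomorphic one-form on $X$ comes from $E$, and every finite \'etale cover of $X$ is a $\Q$-homology fibre bundle over $E$. So (\ref{it:C}) follows from Lemma \ref{lem:exact}.

As finite \'etale covers of $X$ are of the same form as $X$, it suffices to prove (\ref{it:B}) and (\ref{it:A}) for the trivial cover. Item (\ref{it:B}) then follows from Lemma \ref{lem:tischler} and Proposition \ref{prop:at}.

For (\ref{it:A}) we use a theorem of Popa and Schnell \cite[Theorem 2.1]{PS}. It says that if $h:Z\to T$ is a morphism from a smooth projective variety to an abelian variety, and if $H^0(Z,\omega_Z^d\otimes h^\ast M^{-1})\neq0$ for some $d\geq1$ and some ample line bundle $M$ on $T$, then every form in $h^\ast H^0(T,\Omega^1_T)$ has a zero. Let $Z$ be smooth, projective and birational to $X$. Then $f$ induces a morphism $h:Z\to E$, and all holomorphic one-forms on $Z$ are pulled back along $h$. With $M=\varphi^\ast\OO(2)$, birational invariance and (\ref{eq:K}) give
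$$
H^0(Z,\omega_Z^3\otimes h^\ast M^{-1})\simeq H^0(X,\omega_X^3\otimes f^\ast M^{-1})\neq0 .
$$
Hence $Z$ does not satisfy (A).
\end{proof}

\begin{remark}
In \cite{CKSWb}, condition (C) is strengthened by asking that $(H^\ast(X,\mathbb V),\wedge\omega)$ be exact for all semisimple complex local systems $\mathbb V$. Our fourfold has this property as well. Indeed, $\mathbb V$ is a sum of pullbacks of rank one local systems $\mathbb L$ on $E$, and $H^\ast(X,f^\ast\mathbb L)\simeq H^\ast(V,\C)\otimes H^\ast(E,\mathbb L)$ by Proposition \ref{prop:away}.
\end{remark}

\section{Minimal fourfolds of Kodaira dimension at most one}

We need the following case of a splitting theorem of Hao, Wang and Zhang.

\begin{theorem}[{\cite[Theorem 1.1]{HWZ}}]\label{thm:HWZ}
Let $X$ be smooth and projective with $K_X$ semi-ample, and let $F$ be a general fibre of its Iitaka fibration. Suppose that there is a morphism from $X$ to a positive-dimensional abelian variety whose restriction to $F$ is surjective. Then some finite \'etale cover of $X$ is a product $Z\times T$, where $T$ is a positive-dimensional abelian variety.
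\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Let $\omega$ satisfy (C). Exactness in degree zero shows that $\omega\neq0$. So $X$ is irregular, and $K_X$ is semi-ample by Fujino's abundance theorem for irregular fourfolds \cite{Fuj}. If $\kappa(X)=0$, then $\omega$ is parallel for a Ricci-flat K\"ahler metric and has no zeros.

Let $\kappa(X)=1$, and assume for a contradiction that $\omega$ has a zero. All our hypotheses pass to finite \'etale covers, so each step below applies to these covers too. Let $g:X\to C$ be the Iitaka fibration. Its general fibre $F$ is a threefold with torsion canonical bundle.

\medskip
\textbf{Step 1.} \emph{The curve $C$ is elliptic and $H^1(X,\C)=g^\ast H^1(C,\C)$.}

The Albanese map of $F$ is surjective, so the image of $F$ in $\Alb(X)$ is a translate of an abelian subvariety. Suppose that it is not a point. By Poincar\'e reducibility, Theorem \ref{thm:HWZ} applies and yields a finite \'etale cover $Z\times T$ with $\dim Z\leq3$. Write the pullback of $\omega$ as $\beta_Z+\beta_T$, with one-forms $\beta_Z$ on $Z$ and $\beta_T$ on $T$. Since it has a zero, $\beta_T=0$ and $\beta_Z$ has a zero. By the K\"unneth formula, $\beta_Z$ satisfies (C) on $Z$. But in dimension at most three, such a form has no zeros: this is clear for curves, and it is \cite[Theorem 1.3]{Sch} and \cite[Theorem 1.4]{HS} for surfaces and threefolds.

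So the Albanese map of $X$ contracts $F$, and all holomorphic one-forms on $X$ come from $C$. They are all annihilated by $\wedge\omega$. Exactness in degree one now shows that $C$ has genus one.

\medskip
\textbf{Step 2.} \emph{All fibres of $g$ are irreducible and reduced.}

By Lemma \ref{lem:exact}, $g$ is a $\Q$-homology fibre bundle. In particular, $R^6g_\ast\Q$ is a local system of rank one, and so the fibres are irreducible. Suppose that there are multiple fibres. As $C$ has positive genus, there is a finite cover $C'\to C$ whose ramification index at each point equals the multiplicity of the corresponding fibre of $g$, see \cite[Corollary 2.29]{CHK}. The normalization of $X\times_CC'$ is \'etale over $X$, and the base $C'$ of its Iitaka fibration has genus at least two. This contradicts Step 1.

\medskip
\textbf{Step 3.} \emph{The canonical bundle of $F$ is trivial.}

The monodromy on $H^1(F,\Q)$ factors through the abelian group $\pi_1(C)$. The identity component of its Zariski closure is semisimple by \cite[Corollaire 4.2.9]{Del}, so the monodromy is finite. After base change by an isogeny, we may assume that it is trivial. Then $H^1(X,\Q)\to H^1(F,\Q)$ is surjective by the global invariant cycle theorem, and Step 1 gives $b_1(F)=0$. By Riemann--Roch,
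$$
0=\tfrac1{24}c_1(F)c_2(F)=\chi(F,\OO_F)=1+h^{2,0}(F)-h^{3,0}(F).
$$
So the torsion line bundle $\omega_F$ has a nonzero section, and is trivial.

\medskip
By Step 3, $P:=g_\ast\omega_X$ is a line bundle. The zero divisor of $g^\ast P\to\omega_X$ is vertical and contains no full fibre, so it is zero by Step 2. Thus $\omega_X\simeq g^\ast P$, and $\deg P>0$ because $\kappa(X)=1$. After a further base change by an isogeny, we may assume that
$$
h^0(X,\omega_X)=\deg P\geq2 .
$$
On the other hand, $\wedge\omega$ vanishes on $H^{4,0}(X)$. Exactness and the Hodge decomposition therefore give $H^0(X,\omega_X)=\omega\wedge H^0(X,\Omega^3_X)$. If a holomorphic three-form $\eta$ on $X$ restricts to zero on $F$, then its restriction to any smooth fibre has trivial cohomology class, and hence is zero. As $\omega$ comes from $C$, this implies $\omega\wedge\eta=0$. We conclude that $h^0(X,\omega_X)\leq h^0(F,\omega_F)=1$, a contradiction.
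\end{proof}

\section{Blow-ups of products}

\begin{lemma}\label{lem:surface}
Let $W$ be a smooth projective threefold, $w\in W$ a point and $p$ a prime. There are a composition $W'\to W$ of blow-ups along smooth centres, a smooth surface $S_0\subset W'$ above $w$, and a morphism $h:S_0\to\CP^1$ with connected fibres, such that:
\begin{enumerate}[(1)]
\item $h$ is a $\Z[\frac1p]$-homology fibre bundle, and is smooth over $\CP^1\setminus\{0,\infty\}$;
\item the fibre over $0$ is $p$ times an elliptic curve with nontrivial normal bundle in $S_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Blow up $w$, and choose a smooth cubic $C$ in the exceptional plane $\Pi$. Let $H=\OO_\Pi(1)|_C$, and let $M$ be a line bundle of order $p$ on $C$. Choose a reduced divisor $x_1+\dots+x_{12}$ in $|H^4\otimes M^{-1}|$. Two general hypersurfaces of large degree through the $x_j$ cut out a smooth curve in the threefold, which meets $C$ only at the $x_j$ and is transversal to $\Pi$ there. Blow up this curve. Near $C$, the plane $\Pi$ is blown up at the $x_j$, and its strict transform equals its total transform. So the normal bundle $\mathcal N$ of the strict transform of $C$ is an extension
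$$
0\longrightarrow H^3(-\textstyle\sum x_j)\simeq H^{-1}\otimes M\longrightarrow\mathcal N\longrightarrow H^{-1}\longrightarrow0 .
$$
It splits because $H^1(C,M)=0$. Blow up the strict transform of $C$ to obtain $W'$, and let $S_0\simeq\CP(\OO_C\oplus M)$ be the exceptional divisor.

Let $C'\to C$ be the \'etale $\mu_p$-cover defined by $M$. Then $S_0\simeq(C'\times\CP^1)/\mu_p$, where $\mu_p$ acts on $\CP^1$ by rotations. Let $h$ be the projection to $\CP^1/\mu_p\simeq\CP^1$. Its fibres over $0$ and $\infty$ are copies of $C$ with multiplicity $p$ and normal bundle $M^{\pm1}$. The other fibres are copies of $C'$. The projection $S_0\to C$ restricts on each reduced fibre to an isogeny of degree $1$ or $p$. It therefore identifies $R^ih_\ast\Z[\frac1p]$ with the constant sheaf with stalk $H^i(C,\Z[\frac1p])$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
Take $W'$, $S_0$ and $h$ from Lemma \ref{lem:surface}, and a finite morphism $E\to\CP^1$ which is \'etale over $0$ and $\infty$. Then
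$$
S:=S_0\times_{\CP^1}E\subset W'\times E
$$
is a smooth surface, and $S\to E$ is a $\Z[\frac1p]$-homology fibre bundle. Let $X$ be the blow-up of $W'\times E$ along $S$.

Each covering space $\widetilde X$ of $X$ is pulled back from $W\times E$. It is thus the blow-up $\sigma:\widetilde X\to\widetilde Z$ of a covering space $\widetilde Z$ of $W'\times E$ along the preimage $\widetilde S$ of $S$. Since $S$ maps to $\{w\}\times E$, we have $\widetilde S=S\times_E\widetilde E$ for a possibly disconnected covering space $\widetilde E$ of $E$. For any commutative ring $\Lambda$, the blow-up formula reads
\begin{equation}\label{eq:blowup}
R\sigma_\ast\Lambda_{\widetilde X}\simeq\Lambda_{\widetilde Z}\oplus\Lambda_{\widetilde S}[-2],
\end{equation}
see for instance \cite[Section 4.1]{CKSWb}. If the cover is finite, then $\widetilde Z\to E$ is smooth and proper, and (\ref{eq:blowup}) shows that $\widetilde X\to E$ is a $\Z[\frac1p]$-homology fibre bundle. By Lemma \ref{lem:exact}, $X$ satisfies (B$'$) and (C).

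Suppose that $X$ satisfies (B). By Lemma \ref{lem:tischler}, there is a primitive class $u$ in $H^1(X,\Z)=H^1(W\times E,\Z)$ which is nonzero on $\{w\}\times E$ and for which $H^\ast(X_u,\F_p)$ is finite-dimensional. Take $\widetilde X=X_u$. Then $\widetilde E$ is a finite disjoint union of copies of $\C^\ast$, and infinitely many points $e\in\widetilde E$ lie over $0\in\CP^1$. For each of them, choose a holomorphic function on $\widetilde E$ with divisor $e$. Its pullback to $\widetilde S$ has divisor $pC_e$, where $C_e$ is the reduced fibre over $e$. Taking a $p$-th root and normalizing gives an unramified $\mu_p$-cover of $\widetilde S$, and so a class $c_e\in H^1(\widetilde S,\F_p)$. This class is nonzero on $C_e$, because $\OO(C_e)|_{C_e}$ is nontrivial, and it vanishes on all other fibres. Hence the $c_e$ are linearly independent. By (\ref{eq:blowup}), $H^3(X_u,\F_p)$ is infinite-dimensional, a contradiction.
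\end{proof}

\section{Proof of Theorem \ref{thm:range}}

Let $n\geq4$, let $X$ be the fourfold of Section \ref{sec:X}, and put $Z=X\times\CP^{n-4}$. Each covering space of $Z$ is the product of a covering space of $X$ with $\CP^{n-4}$. So all finite \'etale covers of $Z$ are $\Q$-homology fibre bundles over $E$, and $Z$ satisfies (B$'$) and (C) by Lemma \ref{lem:exact}. By Proposition \ref{prop:at}, each infinite cyclic cover of $Z$ has infinite-dimensional homology over $\F_3$. By Lemma \ref{lem:tischler}, $Z$ does not satisfy (B), and hence does not satisfy (A).

For $n\leq3$ the four conditions are equivalent. This is clear for curves, and follows from \cite{Sch} and \cite{HS} for surfaces and threefolds.\qed

\end{document}
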